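\documentclass[11pt,twoside]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\cK}{\mathcal K}

\begin{document}
\title{\bf A short construction of large singular solutions for conformal $Q$-curvature equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Du and Yang proved that, for $n\ge 2m+4$, every positive function in $C^1(\Sn)$ is a $C^1$ limit of positive functions $K$ for which the equation $P_m(v)=Kv^{\frac{n+2m}{n-2m}}$ has a positive solution with exactly one singular point, near which it exceeds any prescribed growth rate along a sequence. We give a short proof of this theorem. We first construct a regular solution, and then insert bubbles into it in disjoint balls, independently of each other. Each insertion is given by an explicit formula and has one small parameter. The same proof covers the dimension $n=2m+3$, recently settled by Du, Yang and Yang.
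\end{abstract}

\section{Introduction}

Let $m$ be an integer with $1\le m<n/2$. This paper concerns positive solutions, singular at just one point, of the conformal $Q$-curvature equation
\begin{equation}\label{eqS}
P_m(v)=Kv^{\frac{n+2m}{n-2m}}\qquad\text{on }\Sn .
\end{equation}
Here
$$
P_m=\prod_{j=1}^m\Big(-\Delta_{\Sn}+\big(\tfrac n2-j\big)\big(\tfrac n2+j-1\big)\Big)
$$
is the intertwining operator of order $2m$ on the unit sphere (see \cite{B}). Write $N$ for the north pole and
$$
F(x)=\Big(\frac{2x}{1+|x|^2},\frac{|x|^2-1}{1+|x|^2}\Big)
$$
for the inverse stereographic projection from $\R^n$ onto $\Sn\setminus\{N\}$. The conformal covariance of $P_m$ reads
\begin{equation}\label{conf}
(P_mv)\circ F=\Big(\frac{1+|x|^2}{2}\Big)^{\frac{n+2m}{2}}(-\Delta)^mu,
\qquad\text{where }u=\Big(\frac{2}{1+|x|^2}\Big)^{\frac{n-2m}{2}}v\circ F .
\end{equation}

For $m=1$, \eqref{eqS} is the conformal scalar curvature equation. If $K$ is a positive constant, no positive solution has exactly one singular point, by Caffarelli, Gidas and Spruck \cite{CGS}. For variable $K$, Chen-Lin \cite{CL} and Taliaferro-Zhang \cite{TZ} found conditions that force $v=O(|\xi-\xi_0|^{-(n-2)/2})$ at an isolated singularity $\xi_0$. Leung \cite{Le} showed that this bound can fail for Lipschitz $K$ when $n\ge5$. Taliaferro \cite{T} showed that for $K\in C^1$ and $n\ge 6$ there is no universal bound of any kind.

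For $m\ge2$, the nonexistence result for constant $K$ is due to Lin \cite{Lin} and Wei-Xu \cite{WX}. Du and Yang \cite{DY} extended Taliaferro's theorem to all $m$ and $n\ge 2m+4$, and Du, Yang and Yang \cite{DYY} recently treated $n=2m+3$. Our purpose is to give one short proof for all these dimensions.

\begin{theorem}\label{thmS}
Let $m\ge1$ and $n\ge 2m+3$ be integers. Given a positive $k\in C^1(\Sn)$, a number $\varepsilon>0$ and a continuous $\varphi:(0,1)\to(0,\infty)$, one can find a point $\xi_0\in\Sn$, a positive $K\in C^1(\Sn)$ and a positive solution $v\in C^{2m}(\Sn\setminus\{\xi_0\})$ of \eqref{eqS} in $\Sn\setminus\{\xi_0\}$ such that
$$
\|K-k\|_{C^1(\Sn)}<\varepsilon,\qquad K(\xi)=k(\xi)\ \text{ for }|\xi-\xi_0|\ge\varepsilon,
$$
and $v(\xi)\ne O(\varphi(|\xi-\xi_0|))$ as $\xi\to\xi_0$.
\end{theorem}

\begin{remark}
Replacing $\varphi$ by $1+\varphi$ makes $v$ unbounded near $\xi_0$, so that its singular set is exactly $\{\xi_0\}$.
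\end{remark}

We take for $\xi_0$ a critical point of $k$ and rotate it to the south pole. Then \eqref{conf} turns \eqref{eqS} into
\begin{equation}\label{eqR}
(-\Delta)^mu=K(x)u^{\frac{n+2m}{n-2m}}\qquad\text{in }\R^n\setminus\{0\},
\end{equation}
and Theorem \ref{thmS} follows from the next result. The details of this reduction are at the end of Section \ref{sec2}.

\begin{theorem}\label{thmR}
Let $m\ge1$ and $n\ge2m+3$ be integers. Assume that $k\in C^1(\R^n)$, $0<\inf k\le\sup k<\infty$ and $\nabla k(0)=0$. Then for each $\varepsilon>0$ and each continuous $\varphi:(0,1)\to(0,\infty)$ there are a positive $K\in C^1(\R^n)$ and a positive solution $u\in C^{2m}(\R^n\setminus\{0\})$ of \eqref{eqR} with the following properties:
\begin{enumerate}
\item[(i)] $K(0)=k(0)$, $\nabla K(0)=0$, $K=k$ for $|x|\ge\varepsilon$, and $\|K-k\|_{C^1(\R^n)}<\varepsilon$;
\item[(ii)] $u(x)\neq O(\varphi(|x|))$ as $x\to0$;
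\item[(iii)] $|x|^{n-2m}u(x)$ lies between two positive constants for $|x|\ge1$;
\item[(iv)] $(-\Delta)^su>0$ in $\R^n\setminus\{0\}$ for $1\le s\le m-1$.
\end{enumerate}
\end{theorem}

\begin{remark}
The range of dimensions in Theorem \ref{thmR} is optimal. If $n=2m+1$ or $2m+2$ and $K\in C^1$ is positive, Jin and Yang \cite{JY} proved that positive solutions satisfying (iv) are $O(|x|^{-(n-2m)/2})$ near the origin.
\end{remark}

The proofs in \cite{T,DY,DYY} start from an infinite sum of bubbles and correct all of them at once, by solving a truncated nonlinear equation in $\R^n\setminus\{0\}$. They need an auxiliary cluster of bubbles to control the sign of the error, several coupled sequences of parameters, and a separate study of $\nabla K$ on the set where the truncation is active. None of these is needed below.

Our proof goes as follows. Put $p=\frac{n+2m}{n-2m}$. We first find a regular solution $u_0$ whose coefficient is close to $k$ and equals $1$ near the origin (after normalizing $k(0)=1$). In a ball $D$ where $(-\Delta)^mu_0=u_0^p$, we add a concentrated bubble $U$ and the Riesz potential $\phi$ of the interaction term $(u_0+U)^p-u_0^p-U^p$. With $V=u_0+U$, this gives the exact identity
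$$
(-\Delta)^m(V+\phi)=\Big(1+\frac{\phi}{V}\Big)^{-p}(V+\phi)^p\qquad\text{in }D .
$$
One convolution estimate shows that $\phi/V$ is small in $C^1$. Away from the center of $D$, the added function $U+\phi$ is small compared with the fixed function $u_0$, so it can be cut off. The modification is therefore confined to $D$, and it can be repeated in disjoint balls with no interaction between them.

Several ingredients come from earlier work. Flattening $k$ near the origin, using bubbles whose centers tend to the origin, and defining $K$ from $u$ are as in Taliaferro \cite{T} and Du-Yang \cite{DY}. Leung \cite{Le} performed surgery in a sequence of small balls, for $m=1$ and with Delaunay-Fowler solutions. Monotone iteration of Riesz potentials, the use of the spatial decay of $U^{p-1}$, and the summation of disjointly supported changes of $K$ appear in Du-Yang-Yang \cite{DYY}. The simplification comes from separating the construction into Lemmas \ref{base} and \ref{insert}, and from the explicit, untruncated correction in the latter. No result of these papers is used in the proof.

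\section{Proof of Theorem \ref{thmR}}\label{sec2}

Throughout, $B_r(x)$ is the open ball with center $x$ and radius $r$, $B_r=B_r(0)$, and
$$
d=n-2m\ge3,\qquad p=\frac{n+2m}{n-2m},\qquad\text{so that }(p-1)d=4m .
$$
For a positive $C^{2m}$ function $u$ we write
$$
\cK[u]=u^{-p}(-\Delta)^mu .
$$
We call $u$ \emph{admissible} in an open set if it is $C^{2m}$ there and $(-\Delta)^su>0$ there for $0\le s\le m-1$. The positive constants $C$ and $c$ may depend on all the fixed data, but never on the parameter $\lambda\in(0,1)$.

\medskip
\noindent{\it Step 0. Preliminaries.} For $0<\alpha<n$ let
$$
I_\alpha f(x)=\frac{\Gamma(\frac{n-\alpha}2)}{2^\alpha\pi^{n/2}\Gamma(\frac\alpha2)}\int_{\R^n}\frac{f(y)}{|x-y|^{n-\alpha}}\,dy
$$
be the Riesz potential. We use three classical facts.

\begin{enumerate}
\item[(a)] (Differentiation of potentials; see \cite[Chapter V]{St}.) If $f\in L^1(\R^n)\cap L^\infty(\R^n)$, then $I_{2m}f\in C^{2m-1}(\R^n)$ and $(-\Delta)^mI_{2m}f=f$ as distributions. Moreover,
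$$
|\nabla I_{2m}f|\le CI_{2m-1}|f|,\qquad (-\Delta)^sI_{2m}f=I_{2m-2s}f\quad(0\le s\le m-1).
$$

\item[(b)] (Interior estimates; see \cite{ADN}.) Let $j\in\{1,2\}$. If $z$ is continuous and $(-\Delta)^mz=g\in C^j(\Omega)$ as distributions in an open set $\Omega$, then $z\in C^{2m+j-1}(\Omega)$. For $\Omega''\Subset\Omega'\Subset\Omega$,
$$
\|z\|_{C^{2m+j-1}(\Omega'')}\le C\big(\|z\|_{L^\infty(\Omega')}+\|g\|_{C^j(\Omega')}\big).
$$

\item[(c)] (Bubbles; see \cite{Lieb}.) For a suitable constant $c_{n,m}>0$, the functions
$$
w_\lambda=c_{n,m}\lambda^{d/2}\rho^{-d},\qquad \rho=\rho_\lambda(x)=(\lambda^2+|x|^2)^{1/2},
$$
satisfy $w_\lambda=I_{2m}(w_\lambda^p)$ for all $\lambda>0$. In particular $(-\Delta)^mw_\lambda=w_\lambda^p$.
\end{enumerate}

We also need the standard inequality
\begin{equation}\label{conv}
I_\alpha(\rho^{-\beta})\le C\rho^{\alpha-\beta}\quad\text{in }\R^n,\qquad\text{for }0<\alpha<\beta<n .
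\end{equation}
By scaling it suffices to check it for $\lambda=1$. For $|x|\le1$ the left side is bounded because $0<\alpha<\beta$. For $|x|\geq 1$ it is at most $I_\alpha(|\cdot|^{-\beta})(x)$. This integral converges because $0<\alpha<\beta<n$, and it equals $C|x|^{\alpha-\beta}$ by homogeneity and rotation invariance.

Finally, $\chi_r$ denotes a fixed function in $C_c^\infty(B_r)$ with $0\le\chi_r\le1$ and $\chi_r=1$ on $B_{r/2}$.

\medskip
\noindent{\it Step 1. Constructing a regular solution.}

\begin{lemma}\label{base}
Let $k\in C^1(\R^n)$ be positive and bounded, with $k\equiv1$ in a ball $D$. For every $\tau>0$ there is an admissible function $u_0$ on $\R^n$ such that $(1+|x|)^du_0$ lies between two positive constants and
$$
\cK[u_0]-k\in C_c^1(D),\qquad\|\cK[u_0]-k\|_{C^1(\R^n)}<\tau .
$$
\end{lemma}

\begin{proof}
After a translation, $D=B_r$. Put $\chi=\chi_r$ and $U=w_\lambda$. The formula for $w_\lambda$ gives $U\ge\lambda^{d/2}w_1$ in $\R^n$ and $U\le C\lambda^{d/2}w_1$ outside $B_{r/2}$. For measurable $z$ with $0\le z\le2U$, define
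$$
Tz=I_{2m}\big(\chi U^p+(1-\chi)kz^p\big)=U+I_{2m}\big((1-\chi)(kz^p-U^p)\big).
$$
Since $pd/2=2m+d/2$, we have
\begin{equation}\label{tail}
\big|(1-\chi)(kz^p-U^p)\big|\le C\lambda^{2m+d/2}w_1^p .
\end{equation}
Hence, by (c), for small $\lambda$,
$$
|Tz-U|\le C\lambda^{2m+d/2}w_1\le C\lambda^{2m}U\le U/2 .
$$
The map $T$ preserves order. So the iterates of $T$ starting from $z=0$ increase, and by monotone convergence their limit $u_0$ satisfies $u_0=Tu_0$ and $U/2\le u_0\le2U$.

By (a), $u_0\in C^1(\R^n)$. The density $\chi U^p+(1-\chi)ku_0^p$ is then positive and $C^1$, so $u_0$ is admissible by (a) and (b). As $k=1$ on the support of $\chi$,
\begin{equation}\label{K0}
\cK[u_0]-k=\chi\big((U/u_0)^p-1\big).
\end{equation}
By \eqref{tail} and (a), $\|u_0-U\|_{C^1(D)}\le C\lambda^{2m+d/2}$. Also $1/U=c_{n,m}^{-1}\lambda^{-d/2}\rho^d$ has norm at most $C\lambda^{-d/2}$ in $C^1(D)$. Therefore $\|u_0/U-1\|_{C^1(D)}\le C\lambda^{2m}$, and the lemma follows from \eqref{K0} for small $\lambda$.
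\end{proof}

\noindent{\it Step 2. Inserting one bubble.} This is the only step that needs $n\ge2m+3$.

\begin{lemma}\label{insert}
Let $D=B_r(a)$, and let $u_0$ be admissible in a neighborhood of $\overline D$, with $\cK[u_0]=1$ in $D$. For all $\tau,M>0$ there is a nonnegative $h\in C_c^{2m+1}(D)$ such that $u_0+h$ is admissible in $D$ and
$$
h(a)>M,\qquad\|\cK[u_0+h]-1\|_{C^1(D)}<\tau .
$$
\end{lemma}

\begin{proof}
We may take $a=0$. In $D$ we have $c\le u_0\le C$, $|\nabla u_0|\le C$ and $\lambda\le\rho\le C$. Put
$$
U=w_\lambda,\qquad V=u_0+U,\qquad f=\begin{cases}V^p-u_0^p-U^p&\text{in }D,\\0&\text{outside }D,\end{cases}\qquad\phi=I_{2m}f,
$$
and define
$$
h=\chi_r\,(U+\phi).
$$
Since $p>1$, we have $f\ge0$, so $h\ge0$ and $h(0)\ge U(0)\to\infty$ as $\lambda\to0$. Since $f\in C^2(D)$, (b) gives $h\in C_c^{2m+1}(D)$. By construction,
\begin{equation}\label{exact}
(-\Delta)^m(V+\phi)=V^p\qquad\text{in }D .
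\end{equation}

We first estimate $\phi/V$. At points of $D$ where $U\ge u_0$, the mean value theorem and $2m\geq 3/2$ give
$$
f\le V^p-U^p\le CU^{p-1}=C(\lambda/\rho)^{2m}\rho^{-2m}\le C\lambda^{3/2}\rho^{-2m-3/2}.
$$
At points where $U\le u_0$, the function $U$ is bounded, so $d\ge3$ and $2m+3/2\ge3$ give
$$
f\le V^p-u_0^p\le CU\le CU^{3/d}=C\lambda^{3/2}\rho^{-3}\le C\lambda^{3/2}\rho^{-2m-3/2}.
$$
We may thus apply (a) and \eqref{conv}, with $\beta=2m+3/2<n$ and $\alpha=2m$, $2m-1$, to get
\begin{equation}\label{phi}
\phi/\rho+|\nabla\phi|\le C\lambda^{3/2}\rho^{-5/2}.
\end{equation}
On the other hand, $t=5/(2d)$ lies in $(0,1)$ and $|\nabla U|\le dU/\rho$. So in $D$ we have
$$
V\ge u_0^{1-t}U^t\ge c\lambda^{5/4}\rho^{-5/2},\qquad|\nabla V|\le CV/\rho .
$$
Together with \eqref{phi}, this yields
\begin{equation}\label{key}
\frac\phi V+\Big|\nabla\frac\phi V\Big|\le C\,\frac{\phi/\rho+|\nabla\phi|}{V}\le C\lambda^{1/4}\qquad\text{in }D .
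\end{equation}

In $B_{r/2}$ we have $u_0+h=V+\phi$. By \eqref{exact} and \eqref{key},
$$
\cK[u_0+h]=(1+\phi/V)^{-p}\to1\qquad\text{in }C^1(B_{r/2})\text{ as }\lambda\to0 .
$$
By (a) and (c), we also have in $B_{r/2}$, for $0\le s\le m-1$,
$$
(-\Delta)^s(u_0+h)=(-\Delta)^su_0+I_{2m-2s}(U^p+f)>0 .
$$

It remains to consider $A=D\setminus B_{r/2}$. Let $\lambda\to0$. On compact subsets of $D\setminus\{0\}$, $U\to0$ with all its derivatives, and $\phi\to0$ uniformly by \eqref{phi}. On such sets,
$$
(-\Delta)^m(U+\phi)=(u_0+U)^p-u_0^p\to0\qquad\text{in }C^2 .
$$
By (b), $U+\phi\to0$ in $C^{2m+1}_{\rm loc}(D\setminus\{0\})$, and therefore $h\to0$ in $C^{2m+1}(A)$. It follows that
$$
\cK[u_0+h]=\frac{u_0^p+(-\Delta)^mh}{(u_0+h)^p}\to1\qquad\text{in }C^1(A).
$$
For $0\le s\le m-1$ the function $(-\Delta)^su_0$ has a positive minimum on $\overline D$, so $(-\Delta)^s(u_0+h)>0$ in $A$ for small $\lambda$. Thus every sufficiently small $\lambda$ has the required properties.
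\end{proof}

\noindent{\it Step 3. Defining $u$ and $K$.} Equation \eqref{eqR} is preserved by $(K,u)\mapsto(bK,b^{-1/(p-1)}u)$ for $b>0$, and $\varepsilon$ may be decreased. So we assume that $k(0)=1$ and $\varepsilon<\inf k\le1$. Put
$$
\tilde k(x)=k(x)+\chi_2(x/\delta)\,(1-k(x)).
$$
This function is positive and bounded, and it equals $1$ in $B_\delta$ and $k$ outside $B_{2\delta}$. For $\delta<1$, the mean value theorem gives $\|\tilde k-k\|_{C^1(\R^n)}\le C\sup_{B_{2\delta}}|\nabla k|$ with $C$ independent of $\delta$. Since $\nabla k(0)=0$, we can fix $\delta<\varepsilon/2$ with $\|\tilde k-k\|_{C^1(\R^n)}<\varepsilon/4$.

For $i\ge0$ let
$$
x_i=(2^{-i-1}\delta,0,\dots,0),\qquad D_i=B_{|x_i|/4}(x_i).
$$
The closures of these balls are disjoint, lie in $B_\delta\setminus\{0\}$ and accumulate only at $0$.

Apply Lemma \ref{base} to $\tilde k$ and $D_0$ with $\tau=\varepsilon/4$. The resulting $u_0$ satisfies $\cK[u_0]=1$ in $B_\delta\setminus D_0$. For each $i\ge1$, Lemma \ref{insert} applied to this same $u_0$ in $D_i$ gives a nonnegative $h_i\in C_c^{2m+1}(D_i)$ such that $u_0+h_i$ is admissible, $h_i(x_i)>i\varphi(|x_i|)$, and
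$$
g_i:=\cK[u_0+h_i]-\cK[u_0]\in C_c^1(D_i),\qquad\|g_i\|_{C^1(\R^n)}<2^{-i-1}\varepsilon .
$$
Set
$$
u=u_0+\sum_{i\ge1}h_i,\qquad K=\cK[u_0]+\sum_{i\ge1}g_i .
$$
Near each point of $\R^n\setminus\{0\}$, $u$ coincides with $u_0$ or with one of the functions $u_0+h_i$. Hence $u$ is admissible in $\R^n\setminus\{0\}$ and $\cK[u]=K$ there. This proves \eqref{eqR} and (iv). Property (ii) follows from $u(x_i)>i\varphi(|x_i|)$, and (iii) follows from $u=u_0$ outside $B_\delta$.

The series $\sum g_i$ converges in the $C^1(\R^n)$ norm, so $K\in C^1(\R^n)$ and
$$
\|K-k\|_{C^1(\R^n)}<\frac\varepsilon4+\frac\varepsilon4+\frac\varepsilon2=\varepsilon .
$$
In particular $K>0$. Each $g_i$ vanishes near $0$ and $\cK[u_0]=1$ near $0$, so $K(0)=1$ and $\nabla K(0)=0$. Finally, $K=k$ outside $B_{2\delta}\subset B_\varepsilon$. This proves (i), and with it Theorem \ref{thmR}. \hfill$\square$

\medskip
\noindent{\bf Proof of Theorem \ref{thmS}.} Let $\xi_0$ be a maximum point of $k$. After a rotation $\xi_0=F(0)$, and then $|F(x)-\xi_0|=2|x|/\sqrt{1+|x|^2}$. Apply Theorem \ref{thmR} to $k\circ F$, to a number $\varepsilon'<\min\{1,\varepsilon/2\}$, and to a positive continuous function that equals $\varphi(2t/\sqrt{1+t^2})$ for $0<t\le1/2$. This gives a coefficient $K'$ and a solution $u$. Define
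$$
K\circ F=K',\qquad K(N)=k(N),\qquad v\circ F=\Big(\frac{1+|x|^2}{2}\Big)^{d/2}u .
$$
The function $K'-k\circ F$ is supported in $B_1$, where the Euclidean and spherical $C^1$ norms are equivalent. So $K$ has the required properties if $\varepsilon'$ is small. By (ii), $v(\xi)\ne O(\varphi(|\xi-\xi_0|))$. By \eqref{conf}, $v$ is a positive $C^{2m}$ solution of \eqref{eqS} in $\Sn\setminus\{\xi_0,N\}$.

It remains to extend $v$ across $N$. By (iii), $v$ lies between two positive constants near $N$. Let $\zeta_t$ be a cutoff function that equals $1$ within distance $t$ of $N$, vanishes beyond distance $2t$, and satisfies $|\nabla^j\zeta_t|\le Ct^{-j}$ for $j\le2m$. Test \eqref{eqS} with $(1-\zeta_t)\psi$, where $\psi\in C_c^\infty(\Sn\setminus\{\xi_0\})$. The terms containing $\zeta_t$ are $O(t^{n-2m})$. Letting $t\to0$, we see that \eqref{eqS} holds across $N$ in the sense of distributions. Its right side is bounded near $N$, so the interior $L^q$ estimates \cite{ADN} show that $v$ extends to a $C^1$ function there, with $v(N)>0$. Then $Kv^p$ is $C^1$ near $N$, and the Schauder estimates \cite{ADN} give $v\in C^{2m}(\Sn\setminus\{\xi_0\})$. \hfill$\square$

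\end{document}
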